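\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{example}[theo]{Example}
\newtheorem{nota}[theo]{Notation}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\An}{\mathcal{A}_{n,\theta}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tor}{tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\SL}{SL}

\begin{document}
\title[Torsion in the $K$-groups of Anzai flows]
{Torsion in the $K$-groups of $C^*$-algebras from Anzai and Furstenberg flows}
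\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the torsion in the $K$-groups of the $C^*$-algebra $\An$ of the Anzai flow on $\T^n$. The $p$-primary part is computed for every prime $p>n/2$. The primes for which $p$-torsion occurs are found in every dimension; for $n\ge16$ they are exactly those with $2p-1\le\lfloor n^2/4\rfloor$. The torsion subgroup of each $K$-group is shown to have order $\exp(2^{n-2}\log n+O(2^n))$. These results extend to Furstenberg transformations. It is also proved that ascending Furstenberg transformations with isomorphic $C^*$-algebras are conjugate, which answers a question of Reihani.
\end{abstract}
\maketitle

\section{Introduction}

In dimensions $1$, $2$ and $3$, the $K$-groups of the Anzai transformation group $C^*$-algebra $\An$ are free, of ranks $2$, $3$ and $4$. Reihani and Milnes \cite{RM} reduced the computation in dimension $n$ to the Smith normal forms of the matrices $\wedge^r\mathsf S_n-\mathsf I$, where $\mathsf S_n$ is the unipotent Jordan block of order $n$. They determined the common rank $a_n$ of the two groups, and found by computer that torsion first appears for $n=6$. Their table ends at $n=11$, and Reihani \cite{R} extended it to $n=12$. The description of the torsion in terms of $n$ is posed as a problem in \cite[Section 7]{RM}, and we know of no later result on it.

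In the present paper we first compute the $p$-primary part of $K_i(\An)$ for all primes $p>n/2$ (Theorem \ref{theo:large}). For $p\ge n$ it is elementary abelian, with one cyclic summand for each $I\subset\{1,\dots,n\}$ such that $|I|\equiv i\pmod 2$ and
\[
\sum_{j\in I}j-\Big\lfloor\frac{|I|(n+1)}2\Big\rfloor
\]
is a nonzero multiple of $p$. The rank $a_n$ counts the subsets for which the same integer is zero. For $n/2<p<n$, higher powers of $p$ appear.

We then find all the torsion primes (Theorem \ref{theo:primes}). For $n\ge13$, the group $K_0(\An)\oplus K_1(\An)$ has an element of order $p$ if, and only if,
\[
2p-1\le\lfloor n^2/4\rfloor\quad\text{and}\quad (n,p)\notin\{(13,3),(13,5),(14,11),(15,11)\}.
\]
Together with the published tables, this settles every dimension (Table 1). In Theorem \ref{theo:growth} we show that
\[
\log|\tor K_i(\An)|=2^{n-2}\log n+O(2^n)\qquad(i=0,1).
\]
We do not obtain the full structure of the $p$-primary parts for $p\le n/2$. These primes contribute only to the error term above. We give lower bounds for them (Theorem \ref{theo:roots}), and Section 7 shows that the bounds are not always attained.

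R. Ji \cite{Ji} classified the $C^*$-algebras of ascending Furstenberg transformations by means of a formula for the torsion, which was shown in \cite{RM} to be false. The classification was left undecided there, and it is stated as a question in \cite[Section 1]{R}. We prove it in all dimensions in Theorem \ref{theo:ji}.

The closest algebraic work is carried out over fields. The Jordan form of $\wedge^r\mathsf S_n$ modulo $p$ was found by Almkvist and Fossum \cite{AF} for $p\ge n$, and recursively by Himstedt and Symonds \cite{HS} for $p=2$. For $r<p$ it can be computed from the Adams operations of Bryant and Johnson \cite{BJ}. Such results give the number of cyclic summands of the torsion, but not their orders. For tensor products of Jordan blocks, the analogue of the question about torsion primes is the weak Lefschetz problem solved in \cite{KMRR}. Our integral calculations rest on Wilson's diagonal form for inclusion matrices \cite{Wi}. The use of a $q$-deformation to account for the factors of an integer cokernel is in the spirit of Kuperberg \cite{Ku}.

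We recall the transformations involved. Throughout, $\theta$ is irrational, $p$ is a prime, and $\Z_k=\Z/k\Z$.

\begin{defi}
\begin{itemize}
\item[(a)] A \textbf{Furstenberg transformation} of $\T^n$ is a map
\[
F(v_1,\dots,v_n)=\big(e^{2\pi i\theta}v_1,\ f_1(v_1)v_2,\ \dots,\ f_{n-1}(v_1,\dots,v_{n-1})v_n\big),
\]
where $f_{j-1}$ is continuous and homotopic to $\prod_{i<j}v_i^{b_{ij}}$, and $b_{j-1,j}\ne0$. Its matrix $\mathsf A$ is given by $\mathsf Ae_j=e_j+\sum_{i<j}b_{ij}e_i$. We put $A_F=\mathcal C(\T^n)\rtimes_F\Z$.
\item[(b)] $F$ is \textbf{ascending} if $f_i=v_i^{k_i}$ for all $i$, with $k_1\mid k_2\mid\dots\mid k_{n-1}$.
\item[(c)] The \textbf{Anzai transformation} is the case $k_1=\dots=k_{n-1}=1$. Then $\mathsf A=\mathsf S_n$ and $A_F=\An$.
\end{itemize}
\end{defi}

\section{The $K$-groups and the groups $Q_{n,r}$}

\begin{nota}
Let $Q_{n,r}=\coker(\wedge^r\mathsf S_n-\mathsf I)$. For an $r$-element subset $I\subset\{1,\dots,n\}$ put
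\[
d(I)=\sum_{i\in I}i-\Big\lfloor\frac{r(n+1)}2\Big\rfloor,\qquad
\eps=\frac{r(n+1)}2-\Big\lfloor\frac{r(n+1)}2\Big\rfloor\in\{0,\tfrac12\}.
\]
The values of $d$ are all the integers from $-\lfloor r(n-r)/2\rfloor$ to $\lceil r(n-r)/2\rceil$. Let $a_{n,r}$ be the number of $I$ with $d(I)=0$, and let $a_n=\sum_r a_{n,r}$.
\end{nota}

We use the following facts from \cite[Section 6]{RM}; see also \cite{R}.
\begin{itemize}
\item[(K1)] $K_i(A_F)\cong\Z^{a_n}\oplus\bigoplus_{r\equiv i\,(2)}\tor\coker(\wedge^r\mathsf A-\mathsf I)$.
\item[(K2)] The kernel of $\wedge^r\mathsf A-\mathsf I$ has rank $a_{n,r}$. So does the kernel of the derivation of $\Lambda^r\Z^n$ induced by any nilpotent matrix of rank $n-1$.
\item[(K3)] $Q_{n,r}\cong Q_{n,n-r}$. In particular $K_0(\An)\cong K_1(\An)$ for odd $n$.
\item[(K4)] The sequence $a_n$ is strictly increasing, and $a_n=O(2^nn^{-3/2})$.
\end{itemize}
Let $t_p(n,r)$ be the number of cyclic summands of the $p$-primary part of $Q_{n,r}$. By (K2), the matrix $\wedge^r\mathsf S_n$ has $a_{n,r}+t_p(n,r)$ Jordan blocks modulo $p$.

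\begin{lemm}\label{lemm:local}
Let $F$ be a Furstenberg transformation of $\T^n$, and let $B=\prod_i b_{i,i+1}$. If $p\nmid B$, the $p$-primary parts of $K_i(A_F)$ and $K_i(\An)$ are isomorphic for $i=0,1$. If $p\mid B$, then $K_1(A_F)$ has $p$-torsion.
\end{lemm}
\begin{proof}
If $p\nmid B$, the vectors $(\mathsf A-\mathsf I)^je_n$, $0\le j<n$, form a basis over the local ring $\Z_{(p)}$. Thus $\mathsf A$ is similar to $\mathsf S_n$ over that ring. If $p\mid B$, the rank of $\mathsf A-\mathsf I$ drops modulo $p$. Now use (K1).
\end{proof}

\section{Torsion from roots of unity}

We write $e$ and $h$ for the usual raising and weight operators of $\SL_2$. Fix $n$, $r$ and a prime power $l>1$, and write $n=al+b$ with $0\le b<l$. Split $\{1,\dots,n\}$ into its residue classes $X_1,\dots,X_l$ modulo $l$. Let $n_j=|X_j|$, and let $c_j$ be the mean of $X_j$ minus $(n+1)/2$.

The classes form two families. The first $b$ classes have $a+1$ elements each. The other $l-b$ have $a$ elements each, and are discarded if $a=0$. In each family the $c_j$ form an arithmetic progression with difference $1$, symmetric about $0$.

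The \emph{type} of an $r$-subset $I$ is $\br=(r_j)$, where $r_j=|I\cap X_j|$. To a type we attach a number and an $\SL_2(\C)$-module:
\[
z(\br)=\eps+\sum_j r_jc_j,\qquad W_\br=\bigotimes_j\Lambda^{r_j}\big(\Sym^{n_j-1}\C^2\big).
\]
The module $W_\br$ has a basis of weight vectors indexed by the subsets $I$ of type $\br$, and the weight $w(I)$ satisfies
\begin{equation}\label{eq:d}
d(I)=z(\br)+l\,w(I)/2.
\end{equation}
From the description of the $c_j$ we get
\begin{equation}\label{eq:zbound}
2|z(\br)-\eps|\le(a+1)\lfloor b^2/4\rfloor+a\lfloor(l-b)^2/4\rfloor.
\end{equation}

\begin{defi}
A type $\br$ is \textbf{admissible} if $l\mid d(I)$ for the subsets $I$ of that type. Decompose each admissible $W_\br$ into irreducible summands. A summand is \textbf{central} if $-2z(\br)/l$ is one of its weights, and \textbf{eccentric} otherwise. We denote by $\Ec_l(n,r)$ the list, with repetitions, of the dimensions of all eccentric summands.
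\end{defi}

By \eqref{eq:d} there are exactly $a_{n,r}$ central summands. For an arbitrary type, a summand of dimension $s$ is eccentric precisely when
\begin{equation}\label{eq:ecc}
2z(\br)\in\{\pm(s+1)l,\ \pm(s+3)l,\ \dots\}.
\end{equation}
If $l\ge n$, each type consists of one subset. In that case $\Ec_l(n,r)$ has one entry $1$ for each $I$ with $d(I)\in l\Z\setminus\{0\}$. In general, the map $I\mapsto\{n+1-i: i\notin I\}$ preserves $d$, $z$ and $W_\br$, so $\Ec_l(n,r)=\Ec_l(n,n-r)$.

\begin{theo}\label{theo:roots}
For all $n$, $r$ and $p$:
\begin{itemize}
\item[\textnormal{(a)}] $t_p(n,r)\ge|\Ec_{p^k}(n,r)|$ for every $k\ge1$;
\item[\textnormal{(b)}] $|\tor Q_{n,r}|$ is divisible by $\prod_{k\ge1}\prod_{s\in\Ec_{p^k}(n,r)}p^s$.
\end{itemize}
\end{theo}
\begin{proof}
Let $\mathsf C(q)$ be multiplication by $x$ on $\Z[q][x]/\prod_{i=1}^n(x-q^i)$, and put
\[
\mathsf B(q)=\wedge^r\mathsf C(q)-q^{\lfloor r(n+1)/2\rfloor}\,\mathsf I .
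\]
Since $\mathsf C(1)$ is similar to $\mathsf S_n$ over $\Z$, we have $\coker\mathsf B(1)\cong Q_{n,r}$.

Let $l=p^k$ and let $\zeta$ be a primitive $l$-th root of unity. We find the Smith form of $\mathsf B(q)$ over $R=\C[[\tau]]$, where $q=\zeta\exp\tau$. By the Chinese remainder theorem, $\mathsf C(q)$ is the direct sum over $j$ of the companion matrices of $\prod_{i\in X_j}(x-q^i)$. On $\Sym^{n_j-1}R^2$ consider the operator
\[
\zeta^j\exp\Big(e+\tau\big(c_j+\tfrac{n+1}2+\tfrac l2h\big)\Big).
\]
It is triangular with diagonal entries $q^i$, $i\in X_j$, and it is a single Jordan block modulo $\tau$. Hence it is similar over $R$ to the $j$-th companion matrix. Up to a unit factor, $\mathsf B(q)$ is therefore the direct sum over all types of the operators
\[
\zeta^{d(I)}\exp(N_\br)-1,\qquad N_\br=e+\tau\big(z(\br)+\tfrac l2h\big),
\]
on $W_\br\otimes R$. Here $I$ is any subset of type $\br$.

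If $\br$ is not admissible, this operator is invertible. If $\br$ is admissible, it is $N_\br$ times an invertible operator. On an irreducible summand of dimension $s$, the matrix of $N_\br$ is bidiagonal with units off the diagonal. Its Smith form is thus $(1,\dots,1,\delta)$, where
\[
\delta=\tau^s\prod_w\big(z(\br)+lw/2\big)
\]
and $w$ runs over the weights of the summand. So $\delta=0$ for a central summand, and $\delta$ is a unit times $\tau^s$ for an eccentric one.

It follows that $\mathsf B(\zeta)$ has corank $a_{n,r}+|\Ec_l(n,r)|$. The homomorphism $\Z[\zeta]\to\F_p$, $\zeta\mapsto1$, cannot increase the rank. This gives (a).

It also follows that every minor of $\mathsf B(q)$ of size $\rho=\binom nr-a_{n,r}$ vanishes at $\zeta$ to order at least $\sum_{s\in\Ec_l}s$. Such a minor is therefore divisible in $\Z[q]$ by $\prod_k\prod_{s\in\Ec_{p^k}}\Phi_{p^k}(q)^s$, where $\Phi_l$ is the cyclotomic polynomial. Now $\Phi_{p^k}(1)=p$, and $|\tor Q_{n,r}|$ is the greatest common divisor of the minors of size $\rho$ of $\mathsf B(1)$. This gives (b).
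\end{proof}

The next two lemmas produce eccentric summands.

\begin{lemm}\label{lemm:D}
Let $l>1$ be a power of $p$, and let $n=al+b$ with $0\le b<l$. Suppose that $0\le m\le b$, $0\le m'\le l-b$ and
\[
D:=(a+1)m(b-m)+am'(l-b-m')\ \ge\ 2l-1 .
\]
Then $Q_{n,r}$ has $p$-torsion for $r=(a+1)m+am'$.
\end{lemm}
\begin{proof}
Begin with the type which fills the $m$ lowest classes of the first family and the $m'$ lowest classes of the second. For it, $z=\eps-D/2$. This is an integer, since the type consists of a single subset.

Pass to the type which fills the highest classes instead. Do so by repeatedly emptying a full class, one element at a time, into an empty class just above it in the same family. Each step increases $z$ by $1$, and the final value is $\eps+D/2$. Thus $z=l$ at some stage.

At every stage $W_\br$ is trivial or has the form $\Lambda^tV\otimes\Lambda^{\dim V-t}V$. So it has a trivial summand. When $z=l$ this summand is eccentric by \eqref{eq:ecc}, and Theorem \ref{theo:roots} applies.
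\end{proof}

\begin{lemm}\label{lemm:2p}
If $p\ge7$, then $Q_{2p,p}$ has $p$-torsion.
\end{lemm}
\begin{proof}
Take $l=p$. Every class has two elements and $r=p$ is odd. Hence every $W_\br$ is an odd tensor power of $\C^2$, and has a summand of dimension $2$. Moving one element at a time shows that $\sum r_jc_j$ takes all integer values of absolute value at most $(p^2-1)/4$. For $p\ge7$ one of these values is $(3p-1)/2$. Since $\eps=\frac12$, the corresponding type has $2z=3p$, and \eqref{eq:ecc} holds with $s=2$.
\end{proof}

\section{The $p$-primary parts for $p>n/2$}

In this section we show that the bounds of Theorem \ref{theo:roots} describe the group exactly when $p>n/2$. Let $\OO$ be the ring of $p$-adic integers. A bar denotes reduction modulo $p$. The substitution in the first lemma is of the kind used for formal group laws in \cite{Mc}.

\begin{lemm}\label{lemm:add}
Let $r<p$ and $M=\Lambda^r(\OO[x]/(x^n))$, and let $U$ be the derivation of $M$ induced by multiplication by $x$. Then $Q_{n,r}\otimes\OO\cong M/UM$.
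\end{lemm}
\begin{proof}
The module $M$ is the summand of antisymmetric elements in
\[
\OO[x_1,\dots,x_r]/(x_1^n,\dots,x_r^n).
\]
On it, $U$ is multiplication by $\sum x_i$, and $\wedge^r\mathsf S_n$ is multiplication by $\prod(1+x_i)$. The substitution
\[
x_i\longmapsto x_i\int_0^1\prod_{j\ne i}(1+tx_j)\,dt
\]
has coefficients in $\OO$, since $r<p$. It is a ring automorphism commuting with permutations, and it sends $\sum x_i$ to $\prod(1+x_i)-1$.
\end{proof}

Let $E=\OO^2$ be the standard module of the group scheme $\SL_2$ over $\OO$. A \emph{tilting module} is a direct summand of a finite direct sum of tensor powers of $E$. We use the following standard fact \cite[II.E]{Ja}. There are indecomposable modules $T(N)$, $N\ge0$, such that every tilting module is a direct sum of copies of them, and $E^{\otimes N}$ is the sum of $T(N)$ and of copies of $T(N')$ with $N'<N$.

For $m\le p$ the module $\Sym^{m-1}E$ is tilting, and so are its exterior powers. It can be identified with $\OO[x]/(x^m)$, with $e$ acting as $x$. We write $e^{(k)}=e^k/k!$ and count weights with multiplicity.

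\begin{prop}\label{prop:wilson}
Let $T$ be a tilting module.
\begin{itemize}
\item[\textnormal{(a)}] $T/eT\cong\bigoplus_v\OO/\lceil v/2\rceil\OO$, where $v$ runs over the weights of $T$.
\item[\textnormal{(b)}] Let $0\le s<p$. Suppose that $s=0$, or that all weights of $T$ are less than $p^2$. Then the rank of $e^{(sp+p-1)}$ on $\bar T$ is the number of weights $v$ such that $v$ or $v+1$ belongs to
\[
\{\pm(s+1)p,\ \pm(s+3)p,\ \dots\}.
\]
\end{itemize}
\end{prop}
\begin{proof}
Let $\mu_T(\nu)$ be the number of weights of $T$ in $\{\nu,\nu-1,-\nu,-\nu-1\}$. We claim that for $k\ge1$ the operator $e^{(k)}$ has a diagonal form whose nonzero entries are
\begin{equation}\label{eq:diag}
\binom{k+m}{k}\quad\text{with multiplicity }\mu_T(k+2m+1)\qquad(m\ge0).
\end{equation}

On $E^{\otimes N}$, the operator $e^{(k)}$ is the direct sum of the inclusion matrices of the $t$-subsets in the $(t+k)$-subsets of an $N$-set. For $2t+k\le N$, Wilson's theorem \cite{Wi} says that this matrix has a diagonal form with entries $\binom{t+k-i}{t-i}$ of multiplicity $\binom Ni-\binom N{i-1}$, for $0\le i\le t$. For $2t+k>N$, complementation identifies the matrix with the transpose of the one for $N-k-t$. Summing over $t$, the entry $\binom{k+m}k$ has multiplicity
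\[
\binom N{\lfloor(N-k)/2\rfloor-m}+\binom N{\lfloor(N-k-1)/2\rfloor-m}=\mu_{E^{\otimes N}}(k+2m+1).
\]
The number of diagonal entries of any given valuation is additive in $T$, and so is $\mu_T$. The claim therefore holds for $T(N)$ by induction on $N$, and hence for all $T$.

The case $k=1$ is (a). Now let $k=sp+p-1$. By Lucas's theorem, $\binom{k+m}k$ is divisible by $p$ unless $m=pi$. In that case it is congruent to $\binom{s+i}s$, and its multiplicity is $\mu_T(p(s+1+2i))$. If $s=0$, it is a unit. If the weights are less than $p^2$, a nonzero multiplicity forces $s+i<p$, and again it is a unit. This proves (b).
\end{proof}

We write $J_m$ for a Jordan block of size $m$, regarded as a module, with $J_0=0$.

\begin{lemm}\label{lemm:mono}
Let $x$ be a nilpotent operator on a finite dimensional vector space, let $P\ge1$, and put $y=x^P$. Suppose given a finite decreasing filtration which $y$ raises by $2$, and for which $y^w:\gr^{-w}\to\gr^w$ is bijective for all $w\ge0$. Then $x$ preserves the filtration, and each $\gr^w$ is the direct sum of the following contributions. A Jordan block of $x$ of size $jP+b$, where $1\le b\le P$, contributes
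\[
J_b\ \text{ for }w=-j,-j+2,\dots,j,\qquad J_{P-b}\ \text{ for }w=-j+1,-j+3,\dots,j-1.
\]
In particular, the number of Jordan blocks of $x$ is the number of blocks of $\gr^0$ plus the number of blocks of size $P$ in $\gr^1$.
\end{lemm}
\begin{proof}
Such a filtration is uniquely determined by $y$ \cite[1.6.1]{De}, so we may construct it block by block. On a block of size $jP+b$ with basis $1,x,x^2,\dots$, give $x^{iP+c}$ the degree $2i-j$ if $0\le c<b$, and the degree $2i-j+1$ if $b\le c<P$. The resulting filtration has the required properties and the stated quotients. Each block contributes exactly $1$ to the final count.
\end{proof}

\begin{theo}\label{theo:large}
Let $p>n/2$. The $p$-primary part of $K_i(\An)$ is
\[
\bigoplus_{r\equiv i\,(2)}\ \bigoplus_{s\in\Ec_p(n,r)}\Z_{p^s},
\]
the inner sum being the $p$-primary part of $Q_{n,r}$. If $p\ge n$, this is a direct sum of copies of $\Z_p$, one for each $I\subset\{1,\dots,n\}$ with $|I|\equiv i\pmod2$ and $d(I)\in p\Z\setminus\{0\}$.
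\end{theo}
\begin{proof}
By (K3) and the symmetry of $\Ec_p$, we may assume that $r\le n/2<p$. Let $M$ and $U$ be as in Lemma \ref{lemm:add}. The wedge products of the $x^{i-1}$, $i\in I$, form a basis of $M$ indexed by the $r$-subsets $I$.

If $p\ge n$, then $M=\Lambda^r\Sym^{n-1}E$ is tilting, $U=e$, and the basis vector $I$ has weight $2d(I)-2\eps$. Proposition \ref{prop:wilson}(a) gives $M/UM\cong\bigoplus_I\OO/d(I)\OO$. Since $|d(I)|<p^2$, the result follows.

From now on let $n=p+b$ with $0<b<p$, and take types modulo $l=p$.

\smallskip
\emph{Step 1: two commuting actions of $\SL_2$.}
Give $x^i$ the degree $-1$, $0$ or $1$ according as $i<b$, $b\le i<p$ or $i\ge p$. This grades $M=\bigoplus M^w$, and the basis vector $I$ has degree $w(I)$. Identify
\[
\OO[x]/(x^n)=(E\otimes\Sym^{b-1}E)\oplus\Sym^{p-b-1}E .
\]
One copy of $\SL_2$ acts on the first factor $E$. Its weights are the degrees, and its raising operator is $x^p$. A second copy acts on the symmetric powers. Its raising operator is the degree zero part of multiplication by $x$.

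Let $Y$ and $e$ be the corresponding raising operators on $M$. Then $Y$ is homogeneous of degree $2$ and commutes with $U$, while $U-e$ has degree $1$. In characteristic $p$, the $p$-th power of the derivation induced by $x$ is the derivation induced by $x^p$. Hence
\[
Z=(U^p-Y)/p
\]
is an operator on $M$. It commutes with $U$ and $Y$, and it equals $e^p/p$ plus terms of positive degree.

For the first copy of $\SL_2$, the module $M$ is a sum of modules $E^{\otimes j}$ with $j\le b$. It is therefore a sum of modules $\Sym^jE$ with $j<p$. So $Y^w:M^{-w}\to M^w$ is bijective over $\OO$, and for $s\ge1$
\begin{equation}\label{eq:prim}
M^{1-s}=P_s\oplus YM^{-1-s},\qquad P_s=\ker(Y^s|_{M^{1-s}}).
\end{equation}

For the second copy, each $M^w$ is a sum of tensor products of exterior powers of $\Sym^{b-1}E$ and $\Sym^{p-b-1}E$. So $M^w$ and $P_s$ are tilting. A basis vector $I$ of type $\br$ has weight
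\[
v=2d(I)-2\eps-p\,w(I)=2z(\br)-2\eps ,
\]
and $|v|\le p^2/2$ by \eqref{eq:zbound}. The span of the basis vectors of type $\br$ is a form of $W_\br$ for the first copy. Thus $P_s$ has one weight $2z(\br)-2\eps$ for each $s$-dimensional summand of each $W_\br$.

\smallskip
\emph{Step 2: the number of generators.}
Apply Lemma \ref{lemm:mono} to $U$ on $\bar M$, with $P=p$ and the filtration by degree. By Proposition \ref{prop:wilson}(a), the number of blocks of $e$ on $\bar M^0$ is the number of $I$ with $w(I)=0$ and $p\mid d(I)$. The number of blocks of size $p$ on $\bar M^1$ is the rank of $e^{(p-1)}$. By Proposition \ref{prop:wilson}(b) with $s=0$, this is the number of $I$ with $w(I)=1$ and $p\mid d(I)$.

An irreducible $\SL_2(\C)$-module has exactly one weight in $\{0,1\}$. Hence the number of Jordan blocks of $U$ on $\bar M$ is the number of irreducible summands of the admissible $W_\br$. This number is $a_{n,r}+|\Ec_p(n,r)|$. So the torsion subgroup $G$ of $M/UM$ has exactly $|\Ec_p(n,r)|$ cyclic summands.

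\smallskip
\emph{Step 3: torsion elements.}
Modulo multiples of $U$ we have $Y^s=(U^p-pZ)^s\equiv(-p)^sZ^s$. Therefore
\begin{equation}\label{eq:kill}
p^sZ^s\xi\in UM\qquad\text{for all }\xi\in P_s .
\end{equation}
Let $N_s$ be the number of entries of $\Ec_p(n,r)$ equal to $s$. By \eqref{eq:ecc} and the bound on $v$, we have $N_s=0$ for $s\ge p$. For $1\le s<p$, the operator $L_s=e^{p-1}(e^p/p)^s$ is a unit multiple of $e^{(sp+p-1)}$.

For a weight $v=2z-2\eps$ of $P_s$, the number $2z$ is the member of $\{v,v+1\}$ which is congruent to $p(s-1)$ modulo $2$. Comparing Proposition \ref{prop:wilson}(b) with \eqref{eq:ecc}, we see that $L_s$ has rank $N_s$ on $\bar P_s$. Choose $\xi_{s,1},\dots,\xi_{s,N_s}\in P_s$ whose images under $L_s$ are independent modulo $p$.

We claim that the elements $Z^s\xi_{s,\alpha}$, for all $s$ and $\alpha$, are independent in $\bar M/U\bar M$. Suppose that $\sum_sZ^s\xi_s\in U\bar M$, where $\xi_s$ lies in the span of the $\bar\xi_{s,\alpha}$. Let $s$ be the largest index with $\xi_s\ne0$. Apply $U^{p-1}Y^{s-1}$. This kills the terms of smaller index, and $U^p=Y$ on $\bar M$, so
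\[
U^{p-1}Z^sY^{s-1}\xi_s\in Y^s\bar M .
\]
Taking components of degree $s-1$ gives $Y^{s-1}L_s\xi_s\in Y^s\bar M^{-1-s}$. Since $Y^{s-1}$ is injective on $\bar M^{1-s}$, we get $L_s\xi_s\in Y\bar M^{-1-s}$. But $L_s\xi_s$ is a nonzero element of $\bar P_s$. This contradicts \eqref{eq:prim} and proves the claim.

\smallskip
\emph{Step 4: conclusion.}
By \eqref{eq:kill}, the classes of the $Z^s\xi_{s,\alpha}$ lie in $G$. By Steps 2 and 3, they form a basis of $G/pG$. They therefore generate $G$, and $G$ is a quotient of $\bigoplus_{s\in\Ec_p(n,r)}\Z_{p^s}$. By Theorem \ref{theo:roots}(b), the order of $G$ is at least the order of that group. So the two groups are isomorphic.
\end{proof}

\begin{example}
Let $n=12$ and $p=13$. The equation $d(I)=\pm13$ has $2$, $6$, $12$, $14$ solutions for $r=3,4,5,6$, and none for $r\le2$. So the $13$-primary parts of $K_0$ and $K_1$ have $26$ and $28$ summands. The first number agrees with \cite[Table 1]{R}. The second shows that the factor $\Z_{13}^{(4)}$, printed for $K_1$ in the arXiv version of that table, should read $\Z_{13}^{(14)}$.
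\end{example}

\begin{example}
Let $n=19$, $r=8$ and $p=11$. The subsets $\{5,6,7,8,11,17,18,19\}$ and $\{6,7,8,11,16,17,18,19\}$ make up one type, and have $d=11$ and $d=22$. Here $W_\br=\C^2$ is eccentric. So $\Z_{121}$ is a direct summand of $K_0(\mathcal A_{19,\theta})$.
\end{example}

\section{The torsion primes of $K_*(\An)$}

Two of the four exceptional pairs lie outside the range of Theorem \ref{theo:large}. We treat them first.

\begin{lemm}\label{lemm:13}
The $K$-groups of $\mathcal A_{13,\theta}$ have no $3$-torsion and no $5$-torsion.
\end{lemm}
\begin{proof}
Work over an algebraically closed field of characteristic different from $2$. Realize $\mathsf S_{13}$ as a regular unipotent element $u$ of $\mathrm{SO}(V)$, where $\dim V=13$, and lift it to a unipotent element of the spin group. Let $\Sigma$ be the $64$-dimensional spin module. Then $\Lambda^{\mathrm{even}}V\cong\mathrm{End}(\Sigma)$, so the dimension of the fixed space of $u$ in $\Lambda^{\mathrm{even}}V$ depends only on the Jordan type of $u$ on $\Sigma$.

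In characteristic $0$, the principal $\SL_2$ has character $\prod_{j=1}^6(t^j+t^{-j})$ on $\Sigma$. This gives the type $(22,16,12,10,4)$. By (K3), it suffices to obtain the same type in characteristics $3$ and $5$.

Put $P=9$ if $p=3$, and $P=5$ if $p=5$. Then $u^P$ has Jordan type $(2^4,1^5)$ or $(3^3,2^2)$, respectively. In odd characteristic the unipotent classes of $\mathrm O(V)$ are determined by Jordan type. So $u^P$ is the image of the standard unipotent element under a homomorphism $\SL_2\to\mathrm{SO}(V)$, for which $V$ is the corresponding sum of symmetric powers.

By Lemma \ref{lemm:mono} with $x=u-1$, the element $u$ preserves the weight filtration of $V$. Thus $u$ lies in the associated parabolic subgroup, and it preserves the weight filtration of $\Sigma$. It acts on $\gr\Sigma$ through its Levi component. Up to a shift of degrees,
\[
\gr\Sigma\cong\Lambda^*(\gr^{>0}V)\otimes\Sigma^0,
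\]
where $\Sigma^0$ is the spin module of $\gr^0V$. The weights of $\Sigma$ found below are less than $p$. Its composition factors are thus symmetric powers of degree less than $p$, and Lemma \ref{lemm:mono} applies to $\Sigma$ as well.

Let $p=3$. Then $\gr^1V=J_4$ and $\gr^0V=J_5$. The isomorphism $\mathrm{Spin}_5\cong\mathrm{Sp}_4$ gives $\Sigma^0=J_4$ and $\Lambda^2J_4=J_5\oplus J_1$. The quotients of $\Sigma$ in nonnegative degrees are
\[
\gr^2=J_4,\qquad\gr^1=J_4\otimes J_4=J_7\oplus J_5\oplus J_3\oplus J_1,\qquad\gr^0=(J_5\oplus J_1)\otimes J_4 .
\]
The decomposition of $J_4\otimes J_4$ is the same as in characteristic $0$. Indeed, on $\Z[x_1,x_2]/(x_1^4,x_2^4)$ the maps $(x_1+x_2)^{6-2j}$ from degree $j$ to degree $6-j$ have determinants $\pm20,\pm20,\pm4$ for $j=0,1,2$. Reading Lemma \ref{lemm:mono} from the top degree down, we find blocks of sizes $22,16,12,10$. They account for four of the five blocks of $\gr^0$, and the remaining block has size $4$.

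Let $p=5$. Then $\gr^2V=J_3$, $\gr^1V=J_2$, $\gr^0V=J_3$ and $\Sigma^0=J_2$. Using $J_m\otimes J_2=J_{m+1}\oplus J_{m-1}$ for $m<5$, we obtain
\begin{gather*}
\gr^4=J_2,\qquad\gr^3=J_3\oplus J_1,\qquad\gr^2=J_4\oplus2J_2,\\
\gr^1=J_5\oplus2J_3\oplus J_1,\qquad\gr^0=2J_4\oplus2J_2 .
\end{gather*}
From the top degree down, Lemma \ref{lemm:mono} gives the sizes $22,16,12,10,4$ in turn.
\end{proof}

For $i=0,1$ let $M_i(n)$ be the maximum of $r(n-r)$ over $r\equiv i\pmod2$. It equals $\lfloor n^2/4\rfloor$, except that it equals $n^2/4-1$ when $n$ is even and $i\not\equiv n/2\pmod 2$.

\begin{theo}\label{theo:primes}
\begin{itemize}
\item[\textnormal{(a)}] For $n\ge17$, the group $K_i(\An)$ has $p$-torsion if, and only if, $2p-1\le M_i(n)$. This statement fails for $n=16$.
\item[\textnormal{(b)}] For $n\ge13$, the group $K_0(\An)\oplus K_1(\An)$ has $p$-torsion if, and only if, $2p-1\le\lfloor n^2/4\rfloor$ and $(n,p)$ is not one of $(13,3)$, $(13,5)$, $(14,11)$, $(15,11)$.
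\end{itemize}
\end{theo}
\begin{proof}
Let $p\ge n$. By Theorem \ref{theo:large}, $Q_{n,r}$ has $p$-torsion exactly when $p\le\lceil r(n-r)/2\rceil$, that is, when $2p-1\le r(n-r)$. This proves both statements for such $p$.

Now let $p<n$ and $n\ge13$. The inequality $2p-1\le M_i(n)$ is then automatic. Lemma \ref{lemm:13} deals with $(13,3)$ and $(13,5)$. For $l=11$, the bound \eqref{eq:zbound} gives $2|z|\le21$ when $n=14$ or $15$, and also when $n=16$ and $r$ is even. By \eqref{eq:ecc} there is no eccentric summand in these cases. By Theorem \ref{theo:large} there is no $11$-torsion in either $K$-group for $n=14,15$, or in $K_0$ for $n=16$. It remains to produce torsion in the other cases.

\smallskip
\emph{Case 1: some power $l$ of $p$ satisfies $n\le l\le n^2/8$.}
Then $2l-1\le M_i(n)$ for both $i$. So there are subsets with $d(I)=l$ whose cardinalities have either parity. By Theorem \ref{theo:roots}, both $K$-groups have $p$-torsion.

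\smallskip
\emph{Case 2: the largest power $l\le n$ of $p$ is at least $13$.}
Write $n=al+b$, so that $1\le a<p$. Unless $a$ is even and $b=0$, there is a nonempty family of classes of odd cardinality. In Lemma \ref{lemm:D} we can then prescribe the parity of $r$ by taking $m$ and $m'$ near $b/2$ and $(l-b)/2$. The products $m(b-m)$ and $m'(l-b-m')$ fall short of $b^2/4$ and $(l-b)^2/4$ by at most $1$ in that family, and by at most $\frac14$ in the other. Hence
\[
D\ge\frac{2b^2+(l-b)^2}4-\frac94\ge\frac{l^2}6-\frac94\ge2l-1 ,
\]
and both $K$-groups have $p$-torsion.

Suppose that $a$ is even and $b=0$. The same estimate gives torsion in $K_0$. If $n=2p$, Lemma \ref{lemm:2p} gives torsion in $K_1$. Otherwise $a\ge4$, or $l\ge p^2$ with $p$ odd. Then $a^2l\ge8p$, so $n<pl\le n^2/8$ and Case 1 applies.

\smallskip
\emph{Case 3: the remaining pairs.}
Case 2 covers all $p\ge13$. For $p=2,3,5,7,11$ it covers $n\ge16,27,25,49,121$, respectively. Case 1, with these five values of $l$, covers the smaller $n$ with $n\ge13,15,15,20,32$, respectively. We treat what is left by Lemma \ref{lemm:D}.

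For $n=14$ and $p=3$, take $l=3$, $m=1$, $m'=0$, so that $D=5$. For $n=14$ and $p=5$, take $l=25$, $m=7$, so that $D=49$.

For $p=l=7$ and $n=13,\dots,19$, the largest values of $D$ are
\[
18,\ 24,\ 18,\ 15,\ 14,\ 16,\ 20 ,
\]
and all are at least $13$. For $n=18$, the choices $(m,m')=(2,1)$ and $(1,1)$ give $D=16$ and $D=13$, with $r=8$ and $r=5$.

For $p=l=11$ and $n=13,16,17$, the largest values of $D$ are $22,21,24$, and all are at least $21$. For $18\le n\le21$, take $m=3$ and $m'\in\{0,1\}$. Then $D\ge24$, with $r$ of either parity. For $22\le n\le31$ we have $a=2$, and the choices of Case 2 give $D\ge2(121/8-5/4)>21$. They allow either parity of $r$, except for $n=22$, where Lemma \ref{lemm:2p} supplies odd $r$.

This proves (b). For even $n\ge18$ we have obtained both parities of $r$, and for odd $n$ we may use (K3). This proves (a).
\end{proof}

Table 1 lists the outcome. Its entries for $n\le12$ are taken from the computer calculations in \cite{RM,R}.

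\begin{table}[ht]
\caption{\it The primes $p$ for which $K_0(\An)\oplus K_1(\An)$ has $p$-torsion}
\begin{tabular}{|c|l|}
\hline
$n$ & primes\\ \hline
$1,\dots,5$ and $7$ & none\\
$6$ & $2$\\
$8$ & $2,3$\\
$9$ & $3$\\
$10$ & $2,3,5,11,13$\\
$11$ & $2,11,13$\\
$12$ & $2,3,7,11,13,17$\\
$13$ & $2,7,11,13,17,19$\\
$14$ and $15$ & $2,3,5,7,13,17,19,23$\\
$n\ge16$ & all $p\le(\lfloor n^2/4\rfloor+1)/2$\\ \hline
\end{tabular}
\end{table}

\begin{coro}
Let $F$ be a Furstenberg transformation of $\T^n$. Then $K_0(A_F)\oplus K_1(A_F)$ has $p$-torsion if, and only if, $p$ divides some $b_{i,i+1}$ or is listed for $n$ in Table \textnormal{1}. In particular, both groups are free exactly when $n\in\{1,2,3,4,5,7\}$ and $b_{i,i+1}=\pm1$ for all $i$.
\end{coro}
\begin{proof}
Use Lemma \ref{lemm:local}.
\end{proof}

\subsection{The order of the torsion subgroup}

\begin{theo}\label{theo:growth}
There is an absolute constant $C$ with the following property. Let $n\ge2$, and let $F$ be a Furstenberg transformation of $\T^n$ with $|b_{j,j+1}|\le\beta$ for all $j$. Then, for $i=0,1$,
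\[
2^{n-2}\log n-C\,2^n\ \le\ \log|\tor K_i(A_F)|\ \le\ 2^{n-2}\log(\beta^2n/2).
\]
The lower bound already holds for the part of the torsion belonging to the primes $p\ge n$.
\end{theo}
\begin{proof}
For $p\ge n$ we have $\mathsf A^p\equiv\mathsf I\pmod p$. So $\bigoplus_{r\equiv i}\wedge^r\mathsf A$ has at least $2^{n-1}/p$ Jordan blocks modulo $p$. The $p$-primary part of $K_i(A_F)$ therefore has at least $2^{n-1}/p-a_n$ cyclic summands. By (K4) and the estimates of Mertens and Chebyshev,
\[
\sum_{n\le p\le n^{3/2}}\Big(\frac{2^{n-1}}p-a_n\Big)\log p=2^{n-2}\log n+O(2^n).
\]
This gives the lower bound.

For the upper bound, fix $r$ and put $\rho=\binom nr-a_{n,r}$. Let $\mathsf U$ be the derivation of $\Lambda^r\Z^n$ induced by the superdiagonal part of $\mathsf A$. Grade $\Lambda^r\Z^n$ by $d(I)$. Then $\mathsf U$ has degree $-1$, and $\wedge^r\mathsf A-\mathsf I-\mathsf U$ is a sum of terms of degree at most $-2$. By (K2), both $\mathsf U$ and $\wedge^r\mathsf A-\mathsf I$ have rank $\rho$.

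Choose a nonzero minor $\Delta$ of $\mathsf U$ of size $\rho$. The total degree of its columns exceeds that of its rows by exactly $\rho$. Hence, in the expansion of the corresponding minor of $\wedge^r\mathsf A-\mathsf I$, only entries of degree $-1$ can occur in a nonzero term. That minor is thus also $\Delta$, and so $|\tor\coker(\wedge^r\mathsf A-\mathsf I)|$ divides $\Delta$.

The column $I$ of $\mathsf U$ has one nonzero entry for each $j>1$ with $j\in I$ and $j-1\notin I$. There are at most $n/2$ such $j$. Hadamard's inequality gives $|\Delta|\le(\beta^2n/2)^{\rho/2}$. Finally, the sum of the numbers $\rho$ over $r\equiv i$ is at most $2^{n-1}$.
\end{proof}

\section{Classification of ascending Furstenberg transformations}

For an ascending sequence $\mathbf k=(k_1,\dots,k_{n-1})$, let $\mathsf A_{\mathbf k}$ be the matrix of the corresponding transformation. Put
\[
G(\mathbf k)=\coker\big(\wedge^*\mathsf A_{\mathbf k}-\mathsf I:\Lambda^*\Z^n\to\Lambda^*\Z^n\big).
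\]
The classification does not require a formula for this group. It is enough to show that its finite quotients depend strictly monotonically on $\mathbf k$, in the sense of the following proof.

\begin{prop}\label{prop:ji}
If $\mathbf k$ and $\mathbf k'$ are ascending sequences of the same length and $G(\mathbf k)\cong G(\mathbf k')$, then $|k_i|=|k_i'|$ for all $i$.
\end{prop}
\begin{proof}
Fix $p$, and let $\nu_i$ and $\nu_i'$ be the $p$-adic valuations of $k_i$ and $k_i'$. Both sequences are nondecreasing. Over $\Z_{(p)}$, a rescaling of the basis replaces $k_i$ by $p^{\nu_i}$ and $k_i'$ by $p^{\nu'_i}$.

Suppose that the two sequences of valuations differ. Let $t\ge1$ be least such that $\min(\nu_i,t)\ne\min(\nu'_i,t)$ for some $i$. Let $m$ and $m'$ be the numbers of indices with $\nu_i<t$ and with $\nu'_i<t$. By minimality of $t$, we have $\nu_i=\nu'_i$ for $i\le\min(m,m')$. Hence $m\ne m'$, say $m<m'$.

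Work over $R=\Z/p^t\Z$. For $0\le j\le m'$, let $\mathsf A^{(j)}$ be the unipotent bidiagonal matrix with superdiagonal $(p^{\nu'_1},\dots,p^{\nu'_j},0,\dots,0)$. Let $H_j$ be the number of elements of $\Lambda^*R^n$ fixed by $\mathsf A^{(j)}$. The kernel and cokernel of an endomorphism of a finite abelian group have the same order. So
\[
|G(\mathbf k)/p^tG(\mathbf k)|=H_m,\qquad|G(\mathbf k')/p^tG(\mathbf k')|=H_{m'} .
\]
We obtain a contradiction by showing that $H_j<H_{j-1}$ for $1\le j\le m'$.

The vectors $e_{j+2},\dots,e_n$ span a trivial direct summand for both $\mathsf A^{(j-1)}$ and $\mathsf A^{(j)}$. Removing it replaces $H_{j-1}$ and $H_j$ by their $2^{n-j-1}$-th roots, so we may assume that $n=j+1$. The two matrices agree on $W=\langle e_1,\dots,e_j\rangle$. For each of them there is an equivariant exact sequence
\[
0\longrightarrow\Lambda^*W\longrightarrow\Lambda^*R^{j+1}\longrightarrow\Lambda^*W\longrightarrow0,
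\]
in which $\omega\wedge e_{j+1}$ maps to $\omega$. For $\mathsf A^{(j-1)}$ this sequence splits. Hence $H_j\le H_{j-1}$, and equality would require every fixed element of the quotient to lift to a fixed element for $\mathsf A^{(j)}$.

A fixed lift of $1\in\Lambda^0W$ has a degree one component $e_{j+1}+w$, with $w\in W$, which is also fixed. This gives
\[
p^{\nu'_j}e_j=-(\mathsf A^{(j)}-\mathsf I)w\in\langle e_1,\dots,e_{j-1}\rangle .
\]
That is impossible, because $\nu'_j<t$. So $H_j<H_{j-1}$.
\end{proof}

\begin{theo}\label{theo:ji}
Let $F$ and $F'$ be ascending Furstenberg transformations with data $(n,\theta,\mathbf k)$ and $(n',\theta',\mathbf k')$, and let $s,s'\ge1$. The following are equivalent:
\begin{itemize}
\item[\textnormal{(i)}] $M_s(A_F)\cong M_{s'}(A_{F'})$;
\item[\textnormal{(ii)}] $s=s'$, $n=n'$, $\theta'\equiv\pm\theta\pmod\Z$, and $|k_i|=|k'_i|$ for all $i$;
\item[\textnormal{(iii)}] $s=s'$, and $F$ and $F'$ are topologically conjugate.
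\end{itemize}
\end{theo}
\begin{proof}
Assume (i). By (K1) and (K4), the ranks of the $K$-groups give $n=n'$. Since $K_0(A_F)\oplus K_1(A_F)\cong G(\mathbf k)\oplus\Z^{a_n}$, Proposition \ref{prop:ji} gives $|k_i|=|k'_i|$.

The algebra $A_F$ has a unique tracial state, whose range on $K_0$ is $\Z+\theta\Z$. (This is \cite[Theorem 2.23]{Ji}, as used in \cite[Section 6]{RM}; it also follows from \cite{Ex}.) Therefore
\[
\tfrac1s(\Z+\theta\Z)=\tfrac1{s'}(\Z+\theta'\Z).
\]
Intersecting with $\mathbb Q$ gives $s=s'$, and then $\theta'\equiv\pm\theta\pmod\Z$. This proves (ii).

For signs $\delta_i=\pm1$, conjugation by $(v_i)\mapsto(v_i^{\delta_i})$ replaces $\theta$ by $\delta_1\theta$ and $k_i$ by $\delta_i\delta_{i+1}k_i$. Every pattern of signs arises in this way, so (ii) implies (iii). Clearly (iii) implies (i).
\end{proof}

The divisibility condition cannot be omitted. Phillips \cite{Ph} has shown that interchanging the two exponents on $\T^3$ can give isomorphic algebras from transformations which are not flip conjugate.

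\section{Concluding remarks}

\begin{enumerate}
\item The structure of the $p$-primary part for $p\le n/2$ remains open. In view of Theorem \ref{theo:large}, it is natural to guess that Theorem \ref{theo:roots}(b) always gives its exact order. This is false.

Take $n=13$, $r=3$ and $p=2$. For $l=2,4,8$ the largest values of $|z|$ are $0,3,5$, and for $l\ge16$ we have $|z|\le15$. So all the lists $\Ec_{2^k}(13,3)$ are empty. On the other hand, the recursion of \cite{HS} states that in characteristic $2$
\[
\Lambda^rJ_{8+s}\cong\bigoplus_{2i+j=r}\Omega^{i+j}\big(\Lambda^iJ_s\otimes\Lambda^jJ_{8-s}\big)\oplus(\text{copies of }J_{16})
\]
for $0\le s\le8$, where $\Omega J_m=J_{16-m}$. Hence
\[
\Lambda^3J_{13}\cong J_{15}\oplus(J_5\otimes J_3)\oplus16J_{16},
\]
which has $20$ blocks. Since $a_{13,3}=18$, we get $t_2(13,3)=2$. A complete formula must therefore involve more than the roots of unity of Section 3.

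\item The group $\mathfrak D_{n-1}=\Z^n\rtimes_{\mathsf S_n}\Z$ of \cite{RM} is a lattice in a filiform nilpotent Lie group. By the Wang sequence, $\tor H_r(\mathfrak D_{n-1},\Z)\cong\tor Q_{n,r}$. Also $K_i(C^*(\mathfrak D_{n-1}))\cong K_i(\An)$, by \cite{RM}. Thus Theorems \ref{theo:large}, \ref{theo:primes} and \ref{theo:growth} also describe the torsion in the integral homology of the corresponding nilmanifolds, and in the $K$-theory of these group $C^*$-algebras.
\end{enumerate}

\end{document}
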